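\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\def\db{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[The sharp strong Szeg\H o theorem on model spaces]{The sharp form of the strong Szeg\H o theorem for truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a necessary and sufficient condition for the strong Szeg\H o limit theorem to hold along an arbitrary increasing chain of finite dimensional model spaces, for an arbitrary measure of Szeg\H o class. The condition is that a weighted hyperbolic area $\cA$, attached to the Schur function of the measure, be finite. It follows from a sharp estimate valid in every dimension: the logarithm of the normalized determinant lies between $\log(1+\cA)$ and $2\cA$. We also obtain the corresponding criterion for traces and, for symbols with bounded logarithm, the same estimate on every model space.
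\end{abstract}

\maketitle

Szeg\H o's strong limit theorem has a definitive form for positive Toeplitz matrices. Let $d\mu=w\,dm+d\mu_s$ be a positive measure on the unit circle with $\log w$ integrable, and divide its $n$th Toeplitz determinant by the $n$th power of the geometric mean of $w$. By the theorems of Ibragimov~\cite{I} and Golinskii--Ibragimov~\cite{GI}, the quotients have a finite limit if and only if $\mu_s=0$ and $\log w$ belongs to the Sobolev space $H^{1/2}$. An account is given in~\cite[Chapter 6]{Si}.

Toeplitz matrices are the simplest of Sarason's truncated Toeplitz operators~\cite{Sa}. Given points $\lambda_1,\lambda_2,\dots$ in the unit disc, one may replace the polynomials of degree less than $n$ by the model space of the Blaschke product $B_n$ with zeros $\lambda_1,\dots,\lambda_n$, and ask what becomes of the limit theorems. Strouse, Timotin and Zarrabi~\cite{STZ} proved a first order trace formula for sequences that violate the Blaschke condition. They pointed out that Blaschke sequences are harder to handle, and that no link was apparent between traces and determinants in this setting. Miheisi and O'Loughlin~\cite{MO} determined the sequences for which that formula holds, and found another first order theorem valid for all sequences. For the strong theorem, the closest result is due to B\"ottcher~\cite{Bo}. He identified the right normalization of the determinants and proved convergence, for every sequence, when the symbol (which may be matrix valued) has canonical factorizations in the intersection of the Wiener algebra with $H^{1/2}$. His hypothesis is sufficient but not necessary, and it takes no account of the position of the zeros.

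Our aim is to find the exact condition, for every sequence and every scalar measure of Szeg\H o class. Let $\cE_{B_n}(\mu)$ be the logarithm of the normalized determinant, let $\omega$ be the analytic self-map of the disc that has $\mu$ as its Clark measure, and put
\[
\cA_B(\mu)=\frac1\pi\iint_{\bbD}\frac{|\omega'|^2}{(1-|\omega|^2)^2}\,(1-|B|^2)\,dx\,dy .
\]
We prove that, for every finite Blaschke product $B$,
\[
\log\big(1+\cA_B(\mu)\big)\le \cE_B(\mu)\le 2\cA_B(\mu).
\]
Consequently, \emph{the normalized determinants have a finite limit if and only if $\cA_B(\mu)<\infty$}, where now $B$ is the Blaschke product with zeros $(\lambda_j)$, or $B=0$ if there is no such product. For $B=0$ this is equivalent to the classical condition. For Blaschke sequences it admits singular parts and discontinuous weights, to an extent that depends on the zeros. The function $\log(1+x)$ and the constant $2$ are both optimal. We have not found the estimate in the literature even for $B=z^n$.

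The factorization method of~\cite{Bo} needs Hilbert--Schmidt Hankel operators, which are not available in this generality. We work instead inside the disc: traces on the model space are written as integrals involving the Bergman projection, and these are estimated by an inequality of Hardy type for the operator $\partial$.

Section~\ref{se:prelim} fixes the notation, and Section~\ref{se:finite} collects identities in finite dimensional model spaces. The Hardy inequality is the subject of Section~\ref{se:hardy}. It is used in Section~\ref{se:area} to prove the estimate above, from which we deduce the main result, Theorem~\ref{th:main}, in Section~\ref{se:main}. Section~\ref{se:traces} shows that the same condition governs traces, and Section~\ref{se:inner} treats general inner functions. We close with examples on sharpness and on Blaschke sequences.

\section{Preliminaries}\label{se:prelim}

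We write $m$ for normalized Lebesgue measure on $\bbT$ and $\sigma$ for normalized area measure on $\bbD$. Integrals with respect to $\sigma$ are taken over $\bbD$. The Poisson integral of a function or measure $\phi$ is $\tilde\phi$, and $\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$. The set of functions analytic in a neighborhood of $\overline\bbD$ is denoted by $\cO$. For operators, $\|\cdot\|_p$ is the Schatten norm. The facts on model spaces recalled below can be found in~\cite{GMR}.

\subsection{Model spaces}
For an inner function $\theta$, let $P_\theta$ be the orthogonal projection of $L^2$ onto $K_\theta=H^2\ominus\theta H^2$. We also allow $\theta=0$, so that $K_0=H^2$, and we put $P_+=P_0$, $P_-=I-P_+$. If $\theta$ is inner, the conjugation $Cf=\theta\bar z\bar f$ of $L^2$ commutes with $P_\theta$ and with multiplication by real functions, and
\begin{equation}\label{eq:conj}
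I-P_\theta=P_-+CP_-C.
\end{equation}

Let $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$ and $k_\lambda(z)=1/(1-\bar\lambda z)$. To a sequence $(\lambda_j)_{j\ge1}$ in $\bbD$, with repetitions allowed, we associate the products $B_n=b_{\lambda_1}\cdots b_{\lambda_n}$. Its \emph{limit function} $B$ is the Blaschke product with zeros $(\lambda_j)$ if $\sum(1-|\lambda_j|)<\infty$, and is $0$ otherwise. In both cases $|B_n|$ decreases to $|B|$ in $\bbD$, and $P_{B_n}$ increases strongly to $P_B$. The functions
\[
e_j=\sqrt{1-|\lambda_j|^2}\,B_{j-1}k_{\lambda_j},\qquad 1\le j\le n\quad (B_0=1),
\]
form an orthonormal basis of $K_{B_n}$.

\subsection{Truncated Toeplitz operators}
For $\phi\in L^\infty$ we set $T_\theta[\phi]=P_\theta\phi|K_\theta$. The usual Toeplitz and Hankel operators are $T_\phi=T_0[\phi]$ and $H_\phi=P_-\phi|H^2$. If $S_\theta=T_\theta[z]$ and $p\in H^\infty$, then $T_\theta[p]=p(S_\theta)$ and $p(S_\theta)^*=T_{\bar p}|K_\theta$. For real $\psi\in L^\infty$ and inner $\theta$, formula~\eqref{eq:conj} gives
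\begin{equation}\label{eq:corner}
\|(I-P_\theta)\psi P_\theta\|_2^2=2\|H_\psi P_\theta\|_2^2 .
\end{equation}

\subsection{Measures of Szeg\H o class}
A finite positive measure $d\mu=w\,dm+d\mu_s$ on $\bbT$, with $\mu_s$ singular, is of \emph{Szeg\H o class} if $\log w\in L^1$. We identify $w$ with $w\,dm$. The following functions will be associated with $\mu$ throughout:
\[
F(z)=\int_\bbT\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad u=\Re F=\tilde\mu,\qquad \omega=\frac{F-1}{F+1},
\]
and the outer function $h$ with $|h|^2=w$ on $\bbT$ and $h(0)>0$. The function
\[
\cK=\log u-\log|h|^2
\]
is the entropy function of Bessonov and Denisov~\cite{BD}. By Jensen's inequality it is strictly positive in $\bbD$, unless $\mu$ is a multiple of $m$. It is superharmonic, since
\[
\kappa:=-\partial\db\cK=\frac{|\partial u|^2}{u^2}=\frac{|\omega'|^2}{(1-|\omega|^2)^2}.
\]
For $\theta$ inner or zero, and $\phi\in L^2$, we define
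\begin{equation}\label{eq:def A}
\cA_\theta(\mu)=\int\kappa\,(1-|\theta|^2)\,d\sigma,\qquad
\cD_\theta(\phi)=\int|\partial\tilde\phi|^2(1-|\theta|^2)\,d\sigma .
\end{equation}

We call $\mu$ \emph{smooth} if $\mu_s=0$ and $w$ is strictly positive and real analytic. In that case $F,\omega,h,1/h\in\cO$ and $\sup|\omega|<1$, while $\cK$ belongs to $C^\infty(\overline\bbD)$ and vanishes on $\bbT$.

\subsection{The Bergman projection}
Let $\Pi$ be the orthogonal projection of $L^2(\sigma)$ onto its subspace of analytic functions. If $\phi,p\in\cO$, then $T_{\bar\phi}p\in\cO$ and
\begin{equation}\label{eq:bergman}
(T_{\bar\phi}p)'=\Pi(\bar\phi p').
\end{equation}
Indeed, for $\phi=z^j$ and $p=z^k$ both sides equal $(k-j)z^{k-j-1}$ if $k>j$, and vanish otherwise. We will also use the following case of Stokes' formula:
\begin{equation}\label{eq:stokes}
\int\partial\beta\cdot\bar\xi\,d\sigma=0\qquad\text{if }\xi\in\cO,\ \beta\in C^\infty(\overline\bbD),\ \beta|_\bbT=0 .
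\end{equation}

\section{Finite dimensional model spaces}\label{se:finite}

In this section $B$ is a finite Blaschke product with zeros $\lambda_1,\dots,\lambda_n$, $n\ge1$. These are the eigenvalues of $S_B$, so $p(S_B)$ makes sense for every $p$ analytic in $\bbD$. Since $|e_j|^2$ is the Poisson kernel at $\lambda_j$,
\begin{equation}\label{eq:trace}
\Tr T_B[\phi]=\sum_{j=1}^n\tilde\phi(\lambda_j).
\end{equation}
For $\mu$ of Szeg\H o class, define $T_B[\mu]$ on $K_B$ by $\<T_B[\mu]f,g\>=\int f\bar g\,d\mu$, and put
\begin{equation}\label{eq:def E}
\cE_B(\mu)=\log\frac{\det T_B[\mu]}{\prod_{j=1}^n|h(\lambda_j)|^2}.
\end{equation}
Then $\cE_B(\mu)=\log\det M_B$, where
\[
M_B=h(S_B)^{-1}\,T_B[\mu]\,\big(h(S_B)^*\big)^{-1}.
\]
Both the normalization and this product appear in~\cite{Bo}. The first lemma reduces most questions to smooth measures.

\begin{lemma}\label{le:approx}
Let $\mu$ be of Szeg\H o class, and let $w_r(\zeta)=u(r\zeta)$ for $0<r<1$. As $r\to1$, the quantities $T_B[\,\cdot\,]$, $M_B$, $\cE_B$ and $\cA_B$ associated with $w_r$ converge to those associated with $\mu$. Moreover, $T_B[\mu]=\Re F(S_B)$.
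\end{lemma}

\begin{proof}
Since $w_r\to\mu$ in the weak star topology, $T_B[w_r]=\Re F(rS_B)$ tends to $T_B[\mu]$. Next, $\log w_r\to\log w$ almost everywhere. The positive parts of $\log w_r$ are uniformly integrable because $\int w_r\,dm=\mu(\bbT)$. So are the negative parts, because $\log w_r(\zeta)\ge\widetilde{\log w}(r\zeta)$. Hence $\log w_r\to\log w$ in $L^1$, and the corresponding outer functions converge to $h$ locally uniformly. This settles $M_B$ and $\cE_B$. Finally,
\[
\cA_B(w_r)=\int_{|z|<r}\kappa(z)\big(1-|B(z/r)|^2\big)\,d\sigma(z).
\]
As $1-|B(z)|^2$ is comparable to $1-|z|$, the integrand is at most a constant times $\kappa(1-|B|^2)$. We conclude by dominated convergence if this function is integrable, and by Fatou's lemma otherwise.
\end{proof}

\begin{lemma}\label{le:trace}
If $p,q\in\cO$, then
\begin{equation}\label{eq:semicomm}
T_B[p\bar q]-p(S_B)q(S_B)^*=P_BH_{\bar p}^*H_{\bar q}|K_B,
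\end{equation}
and the trace of this operator is
\[
\int p'\,\overline{q'}\,d\sigma-\int (T_{\bar B}p)'\,\overline{(T_{\bar B}q)'}\,d\sigma .
\]
\end{lemma}

\begin{proof}
Formula~\eqref{eq:semicomm} is the compression to $K_B$ of $T_{p\bar q}-T_pT_{\bar q}=H_{\bar p}^*H_{\bar q}$. We have
\[
\Tr H_{\bar p}^*H_{\bar q}=\sum_{k\ge1}k\,\hat p(k)\overline{\hat q(k)}=\int p'\,\overline{q'}\,d\sigma .
\]
It remains to note that $P_B=I-T_BT_B^*$ on $H^2$, and that $H_{\bar p}T_B=H_{\bar pB}=H_{\overline{T_{\bar B}p}}$, with the same formula for $q$.
\end{proof}

\begin{lemma}\label{le:M}
Let $\mu$ be of Szeg\H o class, $p=F/h$ and $q=1/h$.
\begin{itemize}
\item[(i)] $M_B=\Re\big(p(S_B)q(S_B)^*\big)$.
\item[(ii)] $M_B\ge I$, and $\Tr(M_B-I)\le e^{\cE_B(\mu)}-1$.
\item[(iii)] If $\Theta$ is a Blaschke product dividing $B$, then $M_\Theta$ is the compression of $M_B$ to $K_\Theta$, and $\cE_\Theta(\mu)\le\cE_B(\mu)$.
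\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $T_B[\mu]=\Re F(S_B)$. For smooth $\mu$, formula~\eqref{eq:semicomm} shows that $T_B[w]\ge h(S_B)h(S_B)^*$, that is, $M_B\ge I$. Lemma~\ref{le:approx} extends this to all $\mu$. The rest of (ii) is the inequality $1+\sum x_j\le\prod(1+x_j)$ for $x_j\ge0$. The first assertion of (iii) follows from (i), because $S_\Theta^*$ is the restriction of $S_B^*$ to the invariant subspace $K_\Theta$. The second follows from the interlacing of eigenvalues, all of which are at least~$1$.
\end{proof}

\section{An inequality of Hardy type}\label{se:hardy}

Inequality~\eqref{eq:hardy lin} below is the classical Hardy inequality associated with a positive superharmonic function. We need the refinement~\eqref{eq:hardy}. It belongs to the family of weighted $\db$-estimates used in $L^2$ extension theorems; in particular, the function $e^{-t}-1+t$ that occurs in the proof also appears in B\l ocki's solution of the Suita conjecture~\cite{Bl}.

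\begin{lemma}\label{le:hardy}
Let $v\in C^\infty(\overline\bbD)$ be strictly positive and superharmonic in $\bbD$. If $\beta\in C^\infty(\overline\bbD)$ vanishes on $\bbT$, then
\begin{align}
\int\frac{-\partial\db v}{e^v-1}\,|\beta|^2\,d\sigma&\le\int e^{-v}|\partial\beta|^2\,d\sigma,\label{eq:hardy}\\
\int\frac{-\partial\db v}{v}\,|\beta|^2\,d\sigma&\le\int|\partial\beta|^2\,d\sigma.\label{eq:hardy lin}
\end{align}
\end{lemma}

\begin{proof}
Assume first that $\beta$ has compact support in $\bbD$, and write $\beta=(e^v-1)\gamma$. Put
\[
\Phi(t)=e^t-1-t,\qquad X=\Re(\bar\gamma\,\db v\,\partial\gamma),\qquad Y=\Re(\bar\gamma\,\partial v\,\db\gamma).
\]
Since $\partial\beta=(e^v-1)\partial\gamma+e^v\gamma\,\partial v$, we have
\[
e^{-v}|\partial\beta|^2=\big(\Phi(v)+\Phi(-v)\big)|\partial\gamma|^2+2(e^v-1)X+e^v|\partial v|^2|\gamma|^2 .
\]
Integration by parts gives the two identities
\begin{align*}
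\int(-\partial\db v)(e^v-1)|\gamma|^2\,d\sigma&=\int\Big(e^v|\partial v|^2|\gamma|^2+(e^v-1)(X+Y)\Big)\,d\sigma,\\
\int\Phi(v)\big(|\db\gamma|^2-|\partial\gamma|^2\big)\,d\sigma&=\int(e^v-1)(X-Y)\,d\sigma ;
\end{align*}
in the second, the terms containing $\partial\db\gamma$ cancel. Combining the three formulas, we find that the right side of~\eqref{eq:hardy} minus the left side equals
\[
\int\Big(\Phi(-v)|\partial\gamma|^2+\Phi(v)|\db\gamma|^2\Big)\,d\sigma,
\]
which is nonnegative because $\Phi\ge0$.

A general $\beta$ is a limit of compactly supported smooth functions, in the Sobolev space $W^{1,2}$ and almost everywhere, so~\eqref{eq:hardy} follows from Fatou's lemma. To obtain~\eqref{eq:hardy lin}, apply~\eqref{eq:hardy} to $\epsilon v$ and let $\epsilon\to0$.
\end{proof}

The next lemma is the linear version of our estimate. With an unspecified constant in place of $2$, it amounts through~\eqref{eq:bergman} to the equivalence of the norms of the two sub-Bergman spaces of Zhu~\cite{Z}.

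\begin{lemma}\label{le:linear}
Let $B$ be a finite Blaschke product and $p\in\cO$. Then
\begin{equation}\label{eq:linear p}
\cD_B(p)\le\|H_{\bar p}P_B\|_2^2\le2\cD_B(p).
\end{equation}
If $\psi\in L^\infty$ is real, and $B$ is any Blaschke product or $B=0$, then
\begin{equation}\label{eq:linear psi}
\cD_B(\psi)\le\|H_\psi P_B\|_2^2\le2\cD_B(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be the difference between $\bar Bp$ and the Poisson integral of its boundary values. It vanishes on $\bbT$, and by~\eqref{eq:bergman}
\[
\partial\beta=\bar Bp'-(T_{\bar B}p)'=(I-\Pi)(\bar Bp').
\]
Lemma~\ref{le:trace} therefore gives
\[
\|H_{\bar p}P_B\|_2^2=\int|p'|^2\,d\sigma-\int|\Pi(\bar Bp')|^2\,d\sigma=\cD_B(p)+\int|\partial\beta|^2\,d\sigma .
\]
By orthogonality and integration by parts,
\[
\int|\partial\beta|^2\,d\sigma=\int\bar Bp'\,\db\bar\beta\,d\sigma=-\int\overline{B'}\,p'\bar\beta\,d\sigma
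\le\cD_B(p)^{1/2}\Big(\int\frac{|B'|^2|\beta|^2}{1-|B|^2}\,d\sigma\Big)^{1/2}.
\]
By~\eqref{eq:hardy lin} with $v=1-|B|^2$, the last integral is at most $\int|\partial\beta|^2\,d\sigma$. Thus $\int|\partial\beta|^2\,d\sigma\le\cD_B(p)$, which proves~\eqref{eq:linear p}.

For finite $B$, all terms of~\eqref{eq:linear p} are continuous in $p$ for the norm of $H^2$. We may then take $p=P_+\psi$, which gives~\eqref{eq:linear psi}. The remaining cases follow by monotone convergence along a sequence with limit function $B$.
\end{proof}

\section{Determinants and hyperbolic area}\label{se:area}

\begin{theorem}\label{th:estimate}
For every finite Blaschke product $B$ and every measure $\mu$ of Szeg\H o class,
\begin{equation}\label{eq:estimate}
\log\big(1+\cA_B(\mu)\big)\le\cE_B(\mu)\le2\cA_B(\mu).
\end{equation}
\end{theorem}

The lower bound is the harder one, and we isolate its main step.

\begin{lemma}\label{le:key}
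Let $\mu$ be smooth, with $w$ not constant, and let $p=F/h$, $q=1/h$. For $\phi\in\cO$ put
\[
J(\phi)=-\Re\int(T_{\bar\phi}p)'\,\overline{(T_{\bar\phi}q)'}\,d\sigma .
\]
Then $J(\phi)\le\int|\phi|^2\kappa\,d\sigma$, with equality for $\phi=1$.
\end{lemma}

\begin{proof}
We have $\Re(p\bar q)=u/|h|^2=e^{\cK}$, so $J(1)=-\int\partial\db e^\cK\,d\sigma$. The gradient of $e^\cK-\cK$ vanishes on $\bbT$, and Green's formula gives $J(1)=-\int\partial\db\cK\,d\sigma=\int\kappa\,d\sigma$.

For general $\phi$, write $f=T_{\bar\phi}p$, $g=T_{\bar\phi}q$ and $J=J(\phi)$. We compute $J$ in two ways.

On $\bbT$ we have $p+\bar Fq=2\bar h$. Since $T_{\bar F}T_{\bar\phi}=T_{\bar F\bar\phi}$, the function
\[
P_+(f+\bar Fg)=P_+\big(\bar\phi(p+\bar Fq)\big)=2P_+(\bar\phi\bar h)
\]
is constant. Hence $f+\bar Fg=\bar\eta$ on $\bbT$ for some $\eta\in\cO$. Define on $\overline\bbD$
\[
\beta=\tfrac12(f+\bar Fg-\bar\eta),\qquad \xi=\tfrac12(Fg'-f').
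\]
Then $\xi\in\cO$, $\beta$ vanishes on $\bbT$, and
\[
\partial\beta=\tfrac12(f'+\bar Fg'),\qquad ug'=\xi+\partial\beta .
\]
By~\eqref{eq:stokes}, $\partial\beta$ is orthogonal to $g'$. This says that $\int f'\overline{g'}\,d\sigma=-\int\bar F|g'|^2\,d\sigma$, so
\[
J=\int u|g'|^2\,d\sigma=\int\frac{|\xi+\partial\beta|^2}{u}\,d\sigma .
\]
Expanding the square and integrating the mixed term by parts, we get
\begin{equation}\label{eq:J expanded}
J=\int\frac{|\xi|^2}{u}\,d\sigma+2\Re\int\bar\xi\beta\,\frac{\partial u}{u^2}\,d\sigma+\int\frac{|\partial\beta|^2}{u}\,d\sigma .
\end{equation}
Apply~\eqref{eq:hardy} with $v=\cK$ to the function $\beta/\bar h$. Since $\partial(\beta/\bar h)=\partial\beta/\bar h$ and $|h|^2e^\cK=u$, the result is
\[
\int\frac{|\partial\beta|^2}{u}\,d\sigma\ge\int\frac{\kappa|\beta|^2}{u(1-e^{-\cK})}\,d\sigma .
\]
On the other hand, at every point of $\bbD$,
\[
2|\xi||\beta|\frac{|\partial u|}{u^2}\le(1-e^{-\cK})\frac{|\xi|^2}{u}+\frac{\kappa|\beta|^2}{u(1-e^{-\cK})}.
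\]
Inserting both inequalities in~\eqref{eq:J expanded} yields
\begin{equation}\label{eq:J lower}
J\ge\int e^{-\cK}\frac{|\xi|^2}{u}\,d\sigma=\int\frac{|h\xi|^2}{u^2}\,d\sigma .
\end{equation}

For the second computation we start from~\eqref{eq:bergman}, which gives
\[
2J=-\int\big(f'\overline{g'}+g'\overline{f'}\big)\,d\sigma=-\int\big(p'\,\overline{\phi g'}+q'\,\overline{\phi f'}\big)\,d\sigma .
\]
As $e^{-\cK}=1$ on $\bbT$, formula~\eqref{eq:stokes} allows us to replace $p'$ and $q'$ in the last integral by
\[
\partial(e^{-\cK}p)=\bar h\,\partial\Big(2-\frac{\bar F}{u}\Big)=\bar h\bar F\,\frac{\partial u}{u^2}
\qquad\text{and}\qquad
\partial(e^{-\cK}q)=\bar h\,\partial\Big(\frac1u\Big)=-\bar h\,\frac{\partial u}{u^2}.
\]
We obtain
\[
J=-\int\overline{\phi h\xi}\;\frac{\partial u}{u^2}\,d\sigma .
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:J lower},
\[
J^2\le\int|\phi|^2\kappa\,d\sigma\cdot\int\frac{|h\xi|^2}{u^2}\,d\sigma\le J\int|\phi|^2\kappa\,d\sigma .
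\]
Since $0\le J<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:estimate}]
By Lemma~\ref{le:approx} we may suppose that $\mu$ is smooth. We may also suppose that $w$ is not constant, since otherwise all terms vanish.

Let $p,q$ be as in Lemma~\ref{le:key}. On $\bbT$ we have $\Re(p\bar q)=1$, so Lemmas~\ref{le:M}(i), \ref{le:trace} and~\ref{le:key} give
\[
\Tr(M_B-I)=-\Re\Tr\big(T_B[p\bar q]-p(S_B)q(S_B)^*\big)=J(1)-J(B)\ge\cA_B(\mu).
\]
The lower bound now follows from Lemma~\ref{le:M}(ii).

For the upper bound, let $W=\omega(S_B)$, so that $\|W\|<1$. From $F=(1+\omega)/(1-\omega)$ we get
\[
T_B[\mu]=(I-W)^{-1}(I-WW^*)(I-W^*)^{-1},\qquad w=\frac{1-|\omega|^2}{|1-\omega|^2}.
\]
The function $\log|1-\omega|^2$ is harmonic, and $\det(I-W)=\prod_j(1-\omega(\lambda_j))$. These factors therefore cancel in~\eqref{eq:def E}, and by~\eqref{eq:trace}
\[
\begin{split}
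\cE_B(\mu)&=\log\det(I-WW^*)-\Tr T_B\big[\log(1-|\omega|^2)\big]\\
&=\sum_{k\ge1}\frac1k\Big(\Tr T_B\big[|\omega|^{2k}\big]-\Tr(WW^*)^k\Big).
\end{split}
\]
H\"older's inequality for Schatten norms gives $\|W^k\|_2\le\|W\|_{2k}^k$, that is, $\Tr W^kW^{*k}\le\Tr(WW^*)^k$. Using~\eqref{eq:semicomm} and~\eqref{eq:linear p} for the function $\omega^k$, we conclude that
\[
\cE_B(\mu)\le\sum_{k\ge1}\frac1k\|H_{\bar\omega^k}P_B\|_2^2
\le2\int\sum_{k\ge1}k|\omega|^{2k-2}|\omega'|^2(1-|B|^2)\,d\sigma=2\cA_B(\mu).\qedhere
\]
\end{proof}

Suppose that $B=z^n$ and that $\mu$ is a probability measure with Verblunsky coefficients $(\alpha_k)_{k\ge0}$. The product formulas for Toeplitz determinants and for the geometric mean~\cite{Si} give
\[
\cE_{z^n}(\mu)=\sum_{k\ge0}\min(k+1,n)\log\frac1{1-|\alpha_k|^2}.
\]
Thus~\eqref{eq:estimate} bounds from both sides the sums that interpolate between Szeg\H o's ($n=1$) and Ibragimov's ($n=\infty$).

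\section{The strong Szeg\H o theorem for arbitrary sequences}\label{se:main}

We now come to the main result. The classical theorem enters only to evaluate the limit in part (ii). We use it in the following form (\cite{I,GI}; see~\cite[Chapter 6]{Si}): for $\mu$ of Szeg\H o class,
\begin{equation}\label{eq:GI}
\lim_{n\to\infty}\cE_{z^n}(\mu)=
\begin{cases}
\sum_{k\ge1}k\,|\widehat{\log w}(k)|^2&\text{if }\mu_s=0,\\
+\infty&\text{if }\mu_s\ne0.
\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Let $(\lambda_j)$ be any sequence in $\bbD$, with limit function $B$, and let $\mu$ be of Szeg\H o class. The quotients
\[
\frac{\det T_{B_n}[\mu]}{\prod_{j=1}^n|h(\lambda_j)|^2}
\]
form a nondecreasing sequence, whose limit $L$ satisfies
\begin{equation}\label{eq:main}
1+\cA_B(\mu)\le L\le e^{2\cA_B(\mu)}.
\end{equation}
In particular, $L$ is finite if and only if
\[
\int|\nabla\log\tilde\mu|^2\,(1-|B|^2)\,d\sigma<\infty .
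\]
Moreover:
\begin{itemize}
\item[(i)] If $L<\infty$, then $L=\det(I+X)$, where $X$ is the positive trace class operator on $K_B$ whose compression to $K_{B_n}$ is $M_{B_n}-I$ for every $n$.
\item[(ii)] If $\sum(1-|\lambda_j|)=\infty$, then $\log L$ equals the right side of~\eqref{eq:GI}, whether it is finite or not.
\end{itemize}
\end{theorem}

The proof of (ii) needs a uniqueness lemma. Let $\cR$ be the union of all finite dimensional model spaces, that is, the linear span of the functions $\db_\lambda^{\,i}k_\lambda$ with $\lambda\in\bbD$ and $i\ge0$. By Lemma~\ref{le:M}(iii) there is a Hermitian form $Q$ on $\cR$ such that $Q(f,g)=\<M_\Theta f,g\>$ whenever $\Theta$ is a finite Blaschke product and $f,g\in K_\Theta$.

\begin{lemma}\label{le:unique}
Suppose $\sum(1-|\lambda_j|)=\infty$, and let $M$ be a bounded self-adjoint operator on $H^2$. If $Q(f,g)=\<Mf,g\>$ for all $f,g\in\cR_0:=\bigcup_nK_{B_n}$, then the same holds for all $f,g\in\cR$.
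\end{lemma}

\begin{proof}
Let $f\in\cR$, and choose a finite Blaschke product $\Theta$ with $f\in K_\Theta$. With $p=F/h$ and $q=1/h$, put
\[
G_f=\tfrac12\big(p\cdot q(S_\Theta)^*f+q\cdot p(S_\Theta)^*f\big).
\]
This function does not depend on $\Theta$, and it belongs to the Nevanlinna class. Given $\lambda$ and $i$, enlarge $\Theta$ so that $\db_\lambda^{\,i}k_\lambda\in K_\Theta$. Then $p(S_\Theta)^*\db_\lambda^{\,i}k_\lambda=\db_\lambda^{\,i}\big(\overline{p(\lambda)}k_\lambda\big)$, and likewise for $q$. By Lemma~\ref{le:M}(i),
\[
Q(f,\db_\lambda^{\,i}k_\lambda)=G_f^{(i)}(\lambda).
\]
Assume that $Q(f,g)=\<Mf,g\>$ for all $g\in\cR_0$. Then $G_f-Mf$ vanishes on $(\lambda_j)$, multiplicities included. It is of Nevanlinna class, so it is identically zero, and the equality extends to all $g\in\cR$.

By hypothesis, this argument applies to every $f\in\cR_0$. By Hermitian symmetry the equality then holds for $f\in\cR$ and $g\in\cR_0$, so the argument applies to every $f\in\cR$.
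\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Monotonicity is contained in Lemma~\ref{le:M}(iii). Since $\cA_{B_n}(\mu)$ increases to $\cA_B(\mu)$, Theorem~\ref{th:estimate} gives~\eqref{eq:main}. The criterion follows because $|\nabla\log\tilde\mu|^2=4\kappa$.

Suppose $L<\infty$. By Lemma~\ref{le:M}, the operators $M_{B_n}-I$ are positive, each is a compression of the next, and their traces are at most $L-1$. They are therefore the compressions of one positive trace class operator $X$ on $K_B$. As $P_{B_n}XP_{B_n}\to X$ in trace norm, (i) follows.

Suppose now that $L$ is finite for some non-Blaschke sequence. Lemma~\ref{le:unique}, with $M=I+X$, shows that $M_\Theta$ is the compression of $I+X$ for every finite Blaschke product $\Theta$. The limit along any other non-Blaschke sequence is then also $\det(I+X)$. Hence $L$, finite or infinite, is the same for all non-Blaschke sequences. Choosing $\lambda_j=0$ and using~\eqref{eq:GI}, we obtain (ii).
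\end{proof}

\section{Traces}\label{se:traces}

Let $\psi\in L^\infty$ be real, and let $I_\psi$ be the smallest closed interval containing its essential range. For a finite Blaschke product $B$ with zeros $\lambda_1,\dots,\lambda_n$ and $g\in C^2(I_\psi)$, put
\[
R_B(g)=\Tr\big(T_B[g\circ\psi]-g(T_B[\psi])\big)=\sum_{j=1}^n\widetilde{g\circ\psi}(\lambda_j)-\Tr g(T_B[\psi]).
\]
The first order theorem of~\cite{MO} states that $R_{B_n}(g)=o(n)$ for a class of symbols that includes the continuous ones. We determine when $R_{B_n}(g)$ converges. For Toeplitz matrices, such second order formulas go back to Widom~\cite{W}. The next lemma is an estimate of Berezin type, as in~\cite{LS}.

\begin{lemma}\label{le:berezin}
For every finite Blaschke product $B$,
\[
(\min g'')\,\|H_\psi P_B\|_2^2\le R_B(g)\le(\max g'')\,\|H_\psi P_B\|_2^2 .
\]
If $\chi$ is a real function on $I_\psi$ with Lipschitz constant $c$, then $\|H_{\chi\circ\psi}P_B\|_2\le c\|H_\psi P_B\|_2$.
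\end{lemma}

\begin{proof}
Let $(v_j)$ be an orthonormal basis of eigenvectors of $T_B[\psi]$, with eigenvalues $t_j\in I_\psi$. Since $\int\psi|v_j|^2\,dm=t_j$,
\[
R_B(g)=\sum_j\int_\bbT\big(g(\psi)-g(t_j)-g'(t_j)(\psi-t_j)\big)|v_j|^2\,dm .
\]
Also $(\psi-t_j)v_j=(I-P_B)\psi v_j$. The first assertion follows from Taylor's formula and~\eqref{eq:corner}. For the second, compute the Hilbert--Schmidt norm of $P_B\psi-\psi P_B$ from~\eqref{eq:corner} and from its integral kernel:
\[
4\|H_\psi P_B\|_2^2=\iint_{\bbT^2}|\psi(\zeta)-\psi(\tau)|^2\,\Big|\frac{B(\zeta)-B(\tau)}{\zeta-\tau}\Big|^2\,dm(\zeta)\,dm(\tau).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:traces}
Let $(\lambda_j)$ be any sequence in $\bbD$, with limit function $B$, and let $\psi\in L^\infty$ be real.
\begin{itemize}
\item[(i)] If $\cD_B(\psi)=\infty$, then $R_{B_n}(g)\to+\infty$ for every $g\in C^2(I_\psi)$ with $g''>0$.
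\item[(ii)] If $\cD_B(\psi)<\infty$, then $R_{B_n}(g)$ converges for every $g\in C^2(I_\psi)$, to a limit of modulus at most $2\|g''\|_\infty\cD_B(\psi)$. When $g$ is a polynomial, the operator $T_B[g\circ\psi]-g(T_B[\psi])$ is of trace class; the limit is its trace if $B\ne0$, and twice its trace if $B=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{le:berezin} and~\eqref{eq:linear psi} give (i), as well as the uniform bound $|R_{B_n}(g)|\le2\|g''\|_\infty\cD_B(\psi)$. Polynomials are dense in $C^2(I_\psi)$, so it suffices to prove (ii) for $g(t)=t^k$.

Write $P_n=P_{B_n}$ and $T_n=P_n\psi P_n$. A telescoping sum and~\eqref{eq:conj} give
\[
P_n\psi^kP_n-T_n^k=\sum_{j=1}^{k-1}P_n\psi^j(I-P_n)\psi P_n\,T_n^{k-1-j}=Y_n+C_nY_nC_n,
\]
where $C_n$ is the conjugation associated with $B_n$ and
\[
Y_n=\sum_{j=1}^{k-1}(H_{\psi^j}P_n)^*(H_\psi P_n)\,T_n^{k-1-j}.
\]
Thus $R_{B_n}(g)=2\Re\Tr Y_n$. By Lemma~\ref{le:berezin} and~\eqref{eq:linear psi}, each $H_{\psi^j}P_B$ is Hilbert--Schmidt, so it is the limit of $H_{\psi^j}P_n$ in Hilbert--Schmidt norm. The self-adjoint operators $T_n$ converge strongly to $P_B\psi P_B$. Hence $Y_n$ converges in trace norm to the operator $Y$ defined by the same formula with $P_B$ in place of $P_n$. The same telescoping sum shows that $T_B[\psi^k]-T_B[\psi]^k$ equals $Y+CYC$ if $B\ne0$, and equals $Y$ if $B=0$.
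\end{proof}

Determinants and traces are therefore governed by the same condition, as the following corollary makes explicit.

\begin{corollary}\label{co:bounded}
Let $(\lambda_j)$ have limit function $B$, let $\phi\in L^\infty$, and consider the sequence
\begin{equation}\label{eq:complex}
\det T_{B_n}[e^\phi]\cdot\exp\Big(-\sum_{j=1}^n\tilde\phi(\lambda_j)\Big).
\end{equation}
If $\phi$ is real, it has a finite limit if and only if $\cD_B(\phi)<\infty$. If $\phi$ is complex, it has a finite limit whenever $\cD_B(\Re\phi)$ and $\cD_B(\operatorname{Im}\phi)$ are finite.
\end{corollary}

\begin{proof}
For real $\phi$, the Poisson integral of $e^\phi$ is bounded above and away from zero, so $\cA_B(e^\phi)$ is comparable to $\cD_B(e^\phi)$. By Lemma~\ref{le:berezin} and~\eqref{eq:linear psi}, the latter is comparable to $\cD_B(\phi)$. Theorem~\ref{th:main} then gives the first assertion.

For complex $\phi$, let $d_n(t)$ be the expression~\eqref{eq:complex} for the symbol $\phi_t=\Re\phi+t\operatorname{Im}\phi$. It is an entire function of $t$, and $d_n(t)$ converges for every real $t$ by the first part. Andr\'eief's formula
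\[
\det T_{B_n}[e^{\phi_t}]=\frac1{n!}\int_{\bbT^n}\big|\det\big(e_j(\zeta_l)\big)\big|^2\prod_{l=1}^ne^{\phi_t(\zeta_l)}\,dm(\zeta_l)
\]
shows that $|d_n(t)|\le d_n(\Re t)$ and that $d_n$ is convex on the real line. The sequence $(d_n)$ is thus locally bounded, and by Vitali's theorem it converges at $t=i$.
\end{proof}

\section{General inner functions}\label{se:inner}

For a finite Blaschke product, $\cE_B(w)$ is the trace of $\log T_B[w]-T_B[\log w]$. When $\log w$ is bounded, this operator makes sense on any model space, and the estimate persists.

\begin{theorem}\label{th:inner}
Let $\theta$ be a nonconstant inner function, and let $w>0$ with $\log w\in L^\infty$. Then $\Delta_\theta=\log T_\theta[w]-T_\theta[\log w]$ is a positive operator, and
\[
\log\big(1+\cA_\theta(w)\big)\le\Tr\Delta_\theta\le2\cA_\theta(w).
\]
If $\theta$ is an infinite Blaschke product, then $\exp\Tr\Delta_\theta$ is the limit $L$ of Theorem~\ref{th:main}.
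\end{theorem}

\begin{proof}
Put $Z=(I-P_\theta)wP_\theta$ and $G_t=(T_\theta[w]+t)^{-1}P_\theta$ for $t>0$. Then $ZG_t=(w+t)G_t-P_\theta$, whence
\[
(ZG_t)^*(w+t)^{-1}ZG_t=P_\theta(w+t)^{-1}P_\theta-G_t .
\]
Since $\log x=\int_0^\infty\big((1+t)^{-1}-(x+t)^{-1}\big)\,dt$, the integral of the right side over $t>0$ is $\Delta_\theta P_\theta$. Therefore $\Delta_\theta\ge0$ and
\begin{equation}\label{eq:Delta}
\Tr\Delta_\theta=\int_0^\infty\|(w+t)^{-1/2}ZG_t\|_2^2\,dt .
\end{equation}
In particular, $\Tr\Delta_\theta$ is comparable to $\|Z\|_2^2=2\|H_wP_\theta\|_2^2$, with constants that depend only on $\|\log w\|_\infty$.

We claim that $\Tr\Delta_{\theta_k}\to\Tr\Delta_\theta$ whenever the $\theta_k$ are inner and
\begin{equation}\label{eq:continuity}
P_{\theta_k}\to P_\theta\ \text{strongly},\qquad\|H_wP_{\theta_k}\|_2\to\|H_wP_\theta\|_2 .
\end{equation}
If the last limit is infinite, this follows from the comparison just made. If it is finite, the operators $Z$ associated with $\theta_k$ converge strongly and their Hilbert--Schmidt norms converge to that of the limit, so they converge in Hilbert--Schmidt norm. The corresponding self-adjoint operators $G_t$ converge strongly. Dominated convergence in~\eqref{eq:Delta} then proves the claim.

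Conditions~\eqref{eq:continuity} hold for the partial products of a Blaschke product. So for Blaschke products the theorem follows from Theorems~\ref{th:estimate} and~\ref{th:main}.

For general $\theta$, Frostman's theorem provides a sequence of points $a\to0$ for which $\theta_a=b_a\circ\theta$ is a Blaschke product. Since $\theta_a\to\theta$ uniformly, $P_{\theta_a}\to P_\theta$ in norm. Multiplication by $c_a=\sqrt{1-|a|^2}/(1-\bar a\theta)$ is a unitary operator from $K_\theta$ onto $K_{\theta_a}$ (the Crofoot transform; see~\cite{Sa}). For $c\in H^\infty$ we have $H_w(cf)=P_-(cH_wf)$, and so
\[
\|1/c_a\|_\infty^{-1}\|H_wP_\theta\|_2\le\|H_wP_{\theta_a}\|_2\le\|c_a\|_\infty\|H_wP_\theta\|_2 .
\]
As $c_a\to1$ uniformly, \eqref{eq:continuity} holds. Finally, $1-|\theta_a|^2=|c_a|^2(1-|\theta|^2)$ implies that $\cA_{\theta_a}(w)\to\cA_\theta(w)$, and we may pass to the limit in the inequalities for $\theta_a$.
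\end{proof}

Transferred to the upper half-plane, with $\theta(z)=e^{i\ell z}$, the theorem applies to Wiener--Hopf operators truncated to an interval of length $\ell$. The area is then
\[
\cA_\theta(w)=\frac1{4\pi}\iint_{y>0}|\nabla\log\tilde w|^2\,(1-e^{-2\ell y})\,dx\,dy .
\]

\section{Examples}\label{se:examples}

The first example shows that neither bound in Theorem~\ref{th:estimate} can be improved.

\begin{example}
Let $B$ be a Blaschke product of degree $n$, let $0<\epsilon<1$, and take $w=(1-\epsilon^2)/|1-\epsilon B|^2$. Up to an additive imaginary constant, $F=(1+\epsilon B)/(1-\epsilon B)$. Hence $T_B[w]=I$, while $|h(\lambda_j)|^2=1-\epsilon^2$. Since $B$ covers the disc $n$ times,
\[
\cE_B(w)=n\sum_{k\ge1}\frac{\epsilon^{2k}}k,\qquad
\cA_B(w)=n\int_0^1\frac{\epsilon^2(1-t)}{(1-\epsilon^2t)^2}\,dt=n\sum_{k\ge1}\frac{\epsilon^{2k}}{k+1}.
\]
The ratio tends to $2$ as $\epsilon\to0$, so the constant $2$ is optimal for each $B$.

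Now take $w=(1-\epsilon^2)/|1-\epsilon z|^2$ and $B=z^n$. Then $\cE_{z^n}(w)=-\log(1-\epsilon^2)$ for every $n$, while $\cA_{z^n}(w)\to\cA_0(w)=\epsilon^2/(1-\epsilon^2)$. The lower bound becomes an equality in the limit, and $\cA_0(w)$ takes every positive value. Thus no larger continuous function can replace $\log(1+x)$.
\end{example}

The other two examples concern Blaschke sequences, for which both classical requirements, $\mu_s=0$ and $\log w\in H^{1/2}$, may fail.

\begin{example}
Let $\mu=m+\nu$ with $\nu$ positive and singular. Then $h=1$ and $M_{B_n}=I+T_{B_n}[\nu]$. The limit $L$ is finite exactly when the traces of $T_{B_n}[\nu]$ are bounded, that is, when $\sum_j\tilde\nu(\lambda_j)<\infty$. For a point mass at $\zeta$, this means that $B$ has a finite angular derivative at $\zeta$.
\end{example}

\begin{example}
Let $\psi$ be the indicator function of the upper semicircle, and let $(\lambda_j)$ be a Blaschke sequence. We show that $\cD_B(\psi)<\infty$ if and only if
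\begin{equation}\label{eq:frostman}
\sum_j\delta_j<\infty,\qquad\text{where }\delta_j=\frac{1-|\lambda_j|^2}{|1-\lambda_j^2|}.
\end{equation}
This is Frostman's condition at the two jumps $\pm1$. By Theorem~\ref{th:traces} and Corollary~\ref{co:bounded}, it is then necessary and sufficient both for the trace theorem with symbol $\psi$ and for the determinant theorem with symbol $e^\psi$.

We use the conformal coordinate $x+iy=\log\big(i\frac{1+z}{1-z}\big)$, which ranges over the strip $0<y<\pi$. If $\lambda_j$ corresponds to $x_j+iy_j$, then $\delta_j=\sin y_j$. Since $\tilde\psi=y/\pi$,
\[
\cD_B(\psi)=\frac1{4\pi^3}\iint(1-|B|^2)\,dx\,dy .
\]
We have $1-|B|^2\le\sum_j(1-|b_{\lambda_j}|^2)$, and by~\eqref{eq:linear psi} and~\eqref{eq:corner}
\[
\cD_{b_{\lambda_j}}(\psi)\le\tfrac12\big(\tilde\psi(\lambda_j)-\tilde\psi(\lambda_j)^2\big)\le\delta_j .
\]
So~\eqref{eq:frostman} is sufficient.

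Conversely, for each integer $k$ let $s_k$ be the sum of the $\delta_j$ with $k\le x_j<k+1$. It is finite by the Blaschke condition. The formula
\[
1-|b_{\lambda_j}|^2=\frac{2\delta_j\sin y}{\cosh(x-x_j)-\cos(y+y_j)}
\]
shows that $|B|^2\le e^{-s_k/2}$ on the rectangle $k\le x<k+1$, $\pi/4\le y\le3\pi/4$. If $\cD_B(\psi)$ is finite, it follows that $\sum_k(1-e^{-s_k/2})<\infty$, and hence $\sum_ks_k<\infty$, which is~\eqref{eq:frostman}.
\end{example}

\end{document}
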